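\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,shuffle}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ha}{\mathfrak{H}}
\newcommand{\hha}{\widehat{\mathfrak{H}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\dia}{\diamondsuit}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\pr}{pr}
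\DeclareMathOperator{\ad}{ad}

\title[Regularizations and Derivatives of Multiple Eisenstein Series]{Regularizations and Derivatives of\\ Multiple Eisenstein Series for All Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the shuffle and the harmonic regularization of a multiple Eisenstein series with admissible index agree if and only if no two adjacent entries of the index are equal to $1$. Agreement was previously known when at most one entry is $1$. For arbitrary indices we prove a regularization theorem, which gives double shuffle relations with no restriction on the indices. Its proof produces a one-parameter family of operators joining the identity to the Drop1 operator. From this we deduce the harmonic product formula and the derivative formula for the multiple Eisenstein-diamond series, both conjectured by Bachmann, Kanno and Maesaka, and we write these series as lattice sums.
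\end{abstract}

\maketitle

\section{Introduction}

Multiple Eisenstein series, which go back to Gangl, Kaneko and Zagier \cite{GKZ}, are given by lattice sums when all entries of the index are at least $2$. Entries equal to $1$ require a regularization, and several regularizations are in use. Bachmann, Kanno and Maesaka \cite{BKM} compared two of them for indices with at most one entry $1$, and they proved relations and a derivative formula for indices without $1$. The aim of this paper is to remove these restrictions. We determine exactly for which admissible indices the two regularizations agree (Main Theorem~\ref{thm:A}), and we give a comparison which is valid for all indices (Main Theorem~\ref{thm:B}). We then extend the derivative formula and the relations to all admissible indices (Main Theorem~\ref{thm:C} and Corollary~\ref{cor:rel}). This proves the first two parts of the conjecture on multiple Eisenstein-diamond series in \cite[\S5.3]{BKM}.

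\subsection{Multiple zeta values}

Put $z_k=x^{k-1}y$ and $\ha^1=\QQ\langle z_k\mid k\ge1\rangle\subset\QQ\langle x,y\rangle$. A word is \emph{admissible} if it does not begin with $z_1=y$. The admissible words span $\ha^0$, and the words without $z_1$ span $\ha^{\ge2}$. We write $\ast$ and $\shuffle$ for the harmonic and the shuffle product, and $\zeta^\ast,\zeta^\shuffle$ for the regularized multiple zeta values with $\zeta^\ast(z_1)=\zeta^\shuffle(z_1)=0$ (see \cite{IKZ}). As in \cite{BKM}, let
\begin{gather*}
\ds(u,v)=u\ast v-u\shuffle v,\qquad \varphi(w)=\ds(w,z_2),\\
R(u,v)=\varphi(u\ast v)-\varphi(u)\ast v-u\ast\varphi(v).
\end{gather*}

For $w=z_{k_1}\cdots z_{k_r}$ and an integer $N\ge1$, let $\zeta_N(w)=\sum_{N>n_1>\dots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}$. Since the multiple polylogarithms in one variable are linearly independent, an element $w\in\ha^1$ is determined by the sequence $(\zeta_N(w))_N$. For admissible $w$, Hirose, Maesaka, Seki and Watanabe \cite{HMSW} introduced
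\begin{equation}\label{eq:diamond}
\zeta^\dia_N(w)=\sum_{S\subset\{i\,\mid\, k_i=1\}}\ \sum_{\substack{N>n_1\ge\dots\ge n_r>0\\ n_{i-1}\ne n_i\text{ for }i\notin S}}\ \prod_{i\in S}\frac1{N-n_i}\prod_{i\notin S}\frac1{n_i^{k_i}}.
\end{equation}
They constructed the \emph{Drop1 operator} $\DD:\ha^0\to\ha^{\ge2}$, which satisfies
\begin{equation}\label{eq:drop}
\zeta^\dia_N(w)=\zeta_N(\DD(w))\qquad(w\in\ha^0,\ N\ge1).
\end{equation}
We will use no other property of $\DD$.

\subsection{Multiple Eisenstein series}

For $\tau$ in the upper half-plane $\HH$, order the lattice $\ZZ\tau+\ZZ$ by declaring $l\tau+j\succ l'\tau+j'$ if $l>l'$, or if $l=l'$ and $j>j'$. For $k_1,\dots,k_r\ge2$ the multiple Eisenstein series is
\[
G(z_{k_1}\cdots z_{k_r})=G_{k_1,\dots,k_r}(\tau)=\lim_{M\to\infty}\lim_{J\to\infty}\sum_{\lambda_1\succ\dots\succ\lambda_r\succ0}\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}},
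\]
where the $\lambda_i$ run over the points $l\tau+j$ with $l\le M$ and $|j|\le J$. We put $q=e^{2\pi i\tau}$ and $D=2\pi i\frac d{d\tau}$. Bachmann and Tasaka \cite{BT} extended $G$ to a $\shuffle$-homomorphism $G^\shuffle$ on $\ha^1$, and Bachmann \cite{Ba1} extended it to a $\ast$-homomorphism $G^\ast$. We only consider $G^\ast$ on $\ha^0$, where it does not depend on a choice of $G^\ast(z_1)$. Our starting point is the following.

\begin{thm}[{\cite[Main Theorems A, B and D]{BKM}}]\label{thm:BKM}
Let $u,u'\in\ha^{\ge2}$, and let $v$ be an admissible word with at most one letter $z_1$. Then
\begin{enumerate}[(i)]
\item $G^\shuffle(v)=G^\ast(v)$ and $\ds(u,v)\in\ker G^\shuffle$,
\item $R(u,u')\in\ha^{\ge2}\cap\ker G$,
\item $DG(u)=G(\DD(u\shuffle z_2-u\ast z_2))$.
\end{enumerate}
\end{thm}

\subsection{The first main theorem}

The question for which indices $G^\shuffle$ and $G^\ast$ coincide goes back to \cite{Ba1,Ba2}. We call a word \emph{separated} if it has no factor $z_1z_1$.

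\begin{mainthm}\label{thm:A}
Let $u,v,w$ be nonempty admissible words.
\begin{enumerate}[(i)]
\item We have $G^\shuffle(w)=G^\ast(w)$ if and only if $w$ is separated.
\item If $u\in\ha^{\ge2}$, then $\ds(u,v)\in\ker G^\shuffle$ if and only if $v$ is separated. If $u$ and $v$ are both separated, then $\ds(u,v)\in\ker G^\shuffle$ if and only if one of them lies in $\ha^{\ge2}$.
\item We have $\ds(u,v)\in\ker G^\ast$ if and only if $u,v\in\ha^{\ge2}$.
\end{enumerate}
\end{mainthm}

The number of separated admissible words of weight $k$ grows like $(1.839\ldots)^k$, while Theorem~\ref{thm:BKM}~(i) covers $O(k\,(1.618\ldots)^k)$ words.

\begin{ex}
We have $G^\shuffle_{2,1,2,1}=G^\ast_{2,1,2,1}$, but $G^\ast_{2,1,1}-G^\shuffle_{2,1,1}=\frac1{24}DG_2$.
\end{ex}

\subsection{Bi-multiple Eisenstein series and the second main theorem}

For multiple zeta values, the regularization theorem of \cite{IKZ} compares $\zeta^\shuffle$ and $\zeta^\ast$ on all words. To state an analogue we use the bi-multiple Eisenstein series of \cite[\S3.2]{BKM}, written in Burmester's balanced alphabet \cite{Bu}. Let $b$ be a new letter of weight $1$. A \emph{bi-word} is a word in $b,z_1,z_2,\dots$ which does not begin with $b$, and $\hha^1$ denotes the span of the bi-words. The product $\ast$ extends to $\hha^1$ by the rule that $b$ is never merged with another letter. The bi-multiple Eisenstein series form a $\ast$-homomorphism $G:\hha^1\to\mathcal O(\HH)$ which extends the map $G$ above; its definition is recalled in \eqref{eq:G}. In particular, $G|_{\ha^1}$ is a second harmonic regularization. By \cite{BIM} and \cite[Main Theorem C]{BKM} it satisfies $DG(w)=G(\varphi(w))$ for $w\in\ha^1$.

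Let $w=z_{k_1}\cdots z_{k_r}$. For a set $S$ of positions $i\ge2$ with $k_i=1$, let $w_S$ be the bi-word in which the letters at these positions are replaced by $b$. For a bi-word $h$, let $\mu(h)$ be the product of $1/(j+1)!$ over all maximal runs $b^j$ in $h$. We define
\[
\iota_\shuffle(w)=\sum_S\mu(w_S)\,w_S,\qquad \iota_s(w)=\sum_Ss^{|S|}w_S\qquad(s\in\QQ).
\]
In Definition~\ref{def:B} we give an explicit linear map $\B:\hha^1\to\ha^1$. It preserves the weight, has integer coefficients, and is the identity on $\ha^1$. Put $\varrho_\shuffle=\B\circ\iota_\shuffle$ and $\varrho_s=\B\circ\iota_s$.

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}[(i)]
\item We have $G(h)=G(\B(h))$ for all $h\in\hha^1$.
\item We have $G^\shuffle=G\circ\varrho_\shuffle$ on $\ha^1$ and $G^\ast=G\circ\varrho_{1/2}$ on $\ha^0$.
\item On $\ha^0$ we have $\varrho_0=\mathrm{id}$ and $\varrho_1=\DD$.
\end{enumerate}
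\end{mainthm}

This gives at once double shuffle relations and a derivative formula for all indices.

\begin{cor}
For all $u,v\in\ha^1$ we have
\[
\varrho_\shuffle(u\shuffle v)-\varrho_\shuffle(u)\ast\varrho_\shuffle(v)\in\ker G,\qquad DG^\shuffle(u)=G(\varphi(\varrho_\shuffle(u))).
\]
\end{cor}

\begin{ex}
One finds $\B(z_1b)=z_2$ and $\B(z_2b)=z_3-z_2z_1$. Hence
\[
\varrho_\shuffle(z_1z_1)=z_1z_1+\tfrac12z_2,\qquad\varrho_s(z_2z_1)=(1-s)z_2z_1+sz_3.
\]
\end{ex}

The result closest to (i) is the theorem of Hirose, Maesaka and Watanabe \cite{HMW} that, for $q$-analogues of multiple zeta values, the series with two rows of indices are spanned by those with one row. It was made explicit by van Ittersum \cite{vI}. The idea of using finite sums with a second pole at the endpoint, together with a difference equation in the endpoint, comes from \cite{HMSW,HMW}, and we claim no novelty for $\B$ as an operator on words. For $q$-analogues, however, the weight is only a filtration, and the comparison with multiple Eisenstein series due to Bachmann and Kanno \cite{BK} covers indices with entries at least $2$. The new step here is to continue the difference equation from one row of the lattice to the next (Proposition~\ref{prop:rows}). This yields exact identities of pure weight.

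\subsection{The third main theorem}

The \emph{multiple Eisenstein-diamond series} of \cite[\S5.3]{BKM} are defined by $G^\dia=G\circ\DD$ on $\ha^0$. Parts (i) and (ii) below were conjectured there, and part (iii) answers the question, asked in the same place, whether $G^\dia$ has a definition by lattice sums. For a lattice point $N\succ0$ we define $\zeta_N^\dia(w)$ by \eqref{eq:diamond}, where now the $n_i$ are lattice points $l\tau+j$ ordered by $\succ$, the sum is restricted to $|j|\le J$, and $J\to\infty$.

\begin{mainthm}\label{thm:C}
We have $G^\dia=G\circ\iota_1$ on $\ha^0$. For all $u,v,w\in\ha^0$,
\begin{enumerate}[(i)]
\item $G^\dia(u\ast v)=G^\dia(u)\,G^\dia(v)$,
\item $2\pi i\frac d{d\tau}G^\dia(w)=G^\dia(w\shuffle z_2-w\ast z_2)$,
\item $G^\dia(w)=\lim_{m\to\infty}\lim_{n\to\infty}\zeta^\dia_{m\tau+n}(w)$.
\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:rel}
For all $u,v\in\ha^0$, the following elements of $\ha^{\ge2}$ lie in $\ker G$:
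\[
\DD(u)\ast\DD(v)-\DD(u\ast v),\qquad \DD\big((u-\DD(u))\shuffle z_2\big),\qquad \DD(R(u,v)).
\]
\end{cor}

The relations of Theorem~\ref{thm:BKM}~(ii) already arise from the first family when $u$ and $v$ contain a single $z_1$ each (Proposition~\ref{prop:R}).

\begin{rem}
We do not prove the third part of the conjecture in \cite[\S5.3]{BKM}, which says that the elements $\DD(u)-u$ generate the ideal $\ker G^\dia$. The identity $G^\dia=G\circ\iota_1$ is the formula for $\DD$ conjectured at the end of \cite[\S4.1]{BKM}, but we obtain it for holomorphic functions and not in the formal algebra considered there. Finally, if $u$ is not separated and $v$ contains $z_1$, then \eqref{eq:defect} computes $G^\shuffle(\ds(u,v))$, but we do not decide whether it can vanish.
\end{rem}

\subsection{Organization}

Section~\ref{sec:series} writes the regularizations as non-commutative power series. In Section~\ref{sec:comparison} we compare them and prove the first main theorem. Section~\ref{sec:lattice} treats the difference equation on the lattice and the second main theorem, and Section~\ref{sec:diamond} contains the proof of the third. The appendix translates the definitions of \cite{BKM} into our notation and proves one estimate.

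\section{Generating series}\label{sec:series}

In this section, we describe $G$, $G^\ast$ and $G^\shuffle$ by infinite products. Non-commutative series were used for $G^\shuffle$ before by Hara, Sakugawa and Tasaka \cite{HST}.

\subsection{The associator and multitangent functions}

Put $\kappa=-2\pi i$ and $t_d=q^d/(1-q^d)$. We write $\langle F,w\rangle$ for the coefficient of $w$ in $F\in\CC\langle\langle x,y,b\rangle\rangle$, and limits are taken coefficientwise. The map $\pr$ deletes all words ending in $x$, and $\sigma$ is the anti-automorphism which fixes $y$ and exchanges $x$ and $b$.

Let $\A$ be the closed subalgebra generated by $b,z_1,z_2,\dots$. It is free on these generators, and the bi-words form a topological basis of $\A/b\A$. Put
\[
U(\lambda)=1+\sum_{k\ge1}z_k\lambda^{-k}.
\]
The product $\ast$ is dual to the coproduct $\Delta_\ast$ of $\A$ for which $U(\lambda)$ is group-like and $b$ is primitive. The product $\shuffle$ is dual to the coproduct $\Delta_\shuffle$ for which $x,y,b$ are primitive.

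Let $\Phi=\Phi(x,y)=1+\zeta(2)[x,y]+\cdots$ be the regularized holonomy from $0$ to $1$ of $F'=(\frac xt+\frac y{1-t})F$, as in \cite{Dr}. Its coefficients on $\ha^1$ are the values $\zeta^\shuffle$. It is the exponential of a Lie series without linear terms. Hence it is unchanged when a scalar is added to $x$ or $y$, and it equals $1$ if $x$ and $y$ commute. By duality,
\[
\Phi_b\coloneqq\Phi(y,b)=\sigma(\Phi).
\]
Put $\Gamma=\Gamma(y)=\exp\big(\sum_{n\ge2}(-1)^{n-1}\zeta(n)y^n/n\big)$ and let $\gamma$ be Euler's constant. By \cite{IKZ}, the generating series of $\zeta^\ast$ is
\begin{equation}\label{eq:Phistar}
\Phi_\ast=\lim_{J\to\infty}(e^\gamma J)^{-y}\,U(J)\cdots U(1)=\Gamma\pr(\Phi).
\end{equation}
The generating series of Bouillot's regularized multitangent functions \cite{Bo} is
\begin{equation}\label{eq:P}
P(\lambda)=\lim_{J\to\infty}(e^\gamma J)^{-y}\,U(\lambda+J)\cdots U(\lambda-J)\,(e^\gamma J)^{y}.
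\end{equation}
In both limits the error in a given coefficient is $O(J^{-1}\log^CJ)$ for some $C$. We put
\[
P^+(\lambda)=P(\lambda)e^{\pi iy},\qquad X=\Phi e^{\kappa x}\Phi^{-1},\qquad B=\Phi_b^{-1}e^{\kappa b}\Phi_b,\qquad\Theta=(1-e^{-\kappa y})\Gamma^{-1}.
\]
Bouillot's reduction to monotangent functions then takes the form (see Appendix~\ref{app:dict})
\begin{equation}\label{eq:reduction}
P^+(\lambda)=1+\sum_{n\ge1}e^{2\pi in\lambda}\,\Gamma X^n\Theta\qquad(\lambda\in\HH).
\end{equation}

\subsection{The three regularizations}

For power series $f_d(y)$ with constant term $1$ which tend to $1$ exponentially fast, put
\[
E[f_d]=(Xf_1X^{-1})(X^2f_2X^{-2})(X^3f_3X^{-3})\cdots\ \Phi .
\]
Since $\pr(X^{-d}\Phi)=\pr(\Phi e^{-\kappa dx})=\pr(\Phi)$, expanding the product gives
\begin{equation}\label{eq:E}
\pr E[f_d]=\sum_{r\ge0}\ \sum_{0<d_1<\dots<d_r}X^{d_1}(f_{d_1}-1)X^{d_2-d_1}(f_{d_2}-1)\cdots X^{d_r-d_{r-1}}(f_{d_r}-1)\pr(\Phi).
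\end{equation}
The values of $G$ on $\hha^1$, of $G^\ast$ on $\ha^0$ and of $G^\shuffle$ on $\ha^1$ are the coefficients of
\begin{align}
\GG&=\lim_{M\to\infty}\mathcal L_M\cdots\mathcal L_1\,\Phi_b\Phi_\ast,\qquad \mathcal L_m=e^{-\kappa mb}\,\Phi_bP^+(m\tau)\Phi_b^{-1}\,e^{\kappa mb},\label{eq:G}\\
\GG^\ast&=\lim_{M\to\infty}e^{\pi iMy}P(M\tau)\cdots P(\tau)\,\Phi_\ast,\label{eq:Gast}\\
\GG^\shuffle&=\pr E[e^{\kappa t_dy}].\label{eq:Gsha}
\end{align}
These are the definitions in \cite[\S\S2.3, 2.4, 3.2]{BKM}, as we check in Appendix~\ref{app:dict}. All factors in \eqref{eq:G} are group-like for $\Delta_\ast$, and therefore so is $\GG$.

\begin{lem}\label{lem:expansion}
For a bi-word $h$, the function $G(h)$ is the coefficient of $h$ in
\begin{equation}\label{eq:expansion}
\sum_{r\ge0}\ \sum_{\substack{n_1,\dots,n_r>0\\ l_1,\dots,l_r>0}}q^{\sum_{i\le j}n_il_j}\ \Phi_b\Gamma\,(X^{n_1}\Theta B^{l_1}\Gamma)\cdots(X^{n_r}\Theta B^{l_r}\Gamma)\,\Phi .
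\end{equation}
In particular, $G(\sigma(h))=G(h)$.
\end{lem}

\begin{proof}
Insert \eqref{eq:Phistar} and \eqref{eq:reduction} into \eqref{eq:G}, and take the nonconstant terms of $\mathcal L_{m_1},\dots,\mathcal L_{m_r}$, where $m_1>\dots>m_r>m_{r+1}=0$. Put $l_i=m_i-m_{i+1}$. The leftmost factor $e^{-\kappa m_1b}$ and the map $\pr$ do not change the coefficient of $h$, which proves the first claim. The map $\sigma$ exchanges $\Phi$ with $\Phi_b$ and $X$ with $B$, and it fixes $\Gamma$ and $\Theta$. So it permutes the terms of \eqref{eq:expansion} by $n_i\leftrightarrow l_{r+1-i}$.
\end{proof}

The last statement is the swap invariance of \cite{BKM}.

\section{Comparison of the regularizations}\label{sec:comparison}

In this section, we write both regularizations as bi-multiple Eisenstein series and show that positive combinations of the latter do not vanish.

\subsection{Regularizations as bi-multiple Eisenstein series}

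\begin{prop}\label{prop:iota}
We have $G^\shuffle=G\circ\iota_\shuffle$ on $\ha^1$ and $G^\ast=G\circ\iota_{1/2}$ on $\ha^0$. For every $s$, the map $G\circ\iota_s$ is a $\ast$-homomorphism on $\ha^0$.
\end{prop}

\begin{proof}
For admissible $w$ we have
\begin{equation}\label{eq:bsy}
G(\iota_s(w))=\langle\GG|_{b=sy},w\rangle .
\end{equation}
As $y$ is primitive for $\Delta_\ast$, the series $\GG|_{b=sy}$ is group-like, and the last claim follows. For $b=y/2$ we get $\Phi_b=1$ and $\mathcal L_m=e^{\pi imy}P(m\tau)e^{-\pi i(m-1)y}$, so \eqref{eq:G} becomes \eqref{eq:Gast}.

Let $\eta:\A\to\CC\langle\langle y,b\rangle\rangle$ be the homomorphism with $\eta(z_k)=y^k/k!$ and $\eta(b)=b$. A bi-word $h$ is a product of blocks $x^eyb^j$, and $\sigma\eta\sigma$ replaces each block by $x^ey^{j+1}/(j+1)!$. Thus $\sigma\eta\sigma(h)=\mu(h)\,h|_{b=y}$. By swap invariance, the generating series of $G\circ\iota_\shuffle$ is therefore
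\[
\sum_hG(h)\,\sigma\eta\sigma(h)=\sum_hG(h)\,\sigma\eta(h)=\pr(\sigma\eta(\GG)).
\]
Now $\eta(U(\lambda))=e^{y/\lambda}$. By \eqref{eq:Phistar} and \eqref{eq:P}, this gives $\eta(\Phi_\ast)=1$ and
\[
\eta(P^+(d\tau))=e^{(\pi\cot(\pi d\tau)+\pi i)y}=e^{\kappa t_dy}.
\]
Hence $\sigma\eta(\mathcal L_d)=\Phi^{-1}X^de^{\kappa t_dy}X^{-d}\Phi$, and so $\sigma\eta(\GG)=E[e^{\kappa t_dy}]$. We conclude by \eqref{eq:Gsha}.
\end{proof}

\subsection{Positivity}

For a bi-word $h=x^{e_1}yb^{j_1}\cdots x^{e_r}yb^{j_r}$, put
\[
g(h)=\sum_{n_i,l_i>0}q^{\sum_{i\le j}n_il_j}\prod_{i=1}^r\frac{n_i^{e_i}\,l_i^{j_i}}{e_i!\,j_i!},\qquad
\nu(h)=r+\max_{0\le p\le r}\Big(\sum_{i\le p}j_i+\sum_{i>p}e_i\Big).
\]
For $q=e^{-\varepsilon}$ and $\varepsilon\to0^+$ one has
\begin{equation}\label{eq:growth}
\varepsilon^{-\nu(h)}\ll g(h)\ll\varepsilon^{-\nu(h)}\log^r(1/\varepsilon).
\end{equation}
This exponent appears in \cite{BI}. A proof of \eqref{eq:growth} is included in Appendix~\ref{app:growth}.

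\begin{lem}\label{lem:positive}
Let $H\ne0$ be a linear combination of bi-words of the same weight with nonnegative coefficients. Then $G(H)\neq0$.
\end{lem}

\begin{proof}
Each term of \eqref{eq:expansion} arises from $\prod_ie^{\kappa n_ix}\,\kappa y\,e^{\kappa l_ib}$ by inserting the series $\Phi^{\pm1}$, $\Phi_b^{\pm1}$, $\Gamma$ and $\Theta/(\kappa y)$. These series do not depend on $n_i,l_i$, they have constant term $1$, and all their other monomials contain $y$. For $h$ of weight $k$, it follows that $G(h)-\kappa^kg(h)$ is a linear combination of series $g(h')$, where $h'$ is obtained from $h$ by deleting some of the letters $x,y,b$, including at least one $y$.

The number $\nu(h)-r$ is the maximum, over all ways of cutting $h$ in two, of the number of letters $b$ on the left plus the number of letters $x$ on the right. It cannot increase when letters are deleted. Hence $\nu(h')\le\nu(h)-1$. Let $\nu$ be the largest value of $\nu(h)$ among the bi-words in $H$. By \eqref{eq:growth}, $g(H)\gg\varepsilon^{-\nu}$ and $G(H)-\kappa^kg(H)=o(\varepsilon^{-\nu})$.
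\end{proof}

\subsection{Proof of Main Theorem \ref{thm:A}}

We use the inequalities
\begin{equation}\label{eq:factorials}
(j+1)!\ge2^j,\qquad(i+j+1)!\ge(i+1)!\,(j+1)!.
\end{equation}
The first is strict exactly when $j\ge2$, and the second exactly when $i,j\ge1$.

(i) By Proposition~\ref{prop:iota},
\[
G^\ast(w)-G^\shuffle(w)=\sum_S\big(2^{-|S|}-\mu(w_S)\big)G(w_S).
\]
The coefficients are nonnegative, and one of them is positive if and only if $w$ contains $z_1z_1$. Now apply Lemma~\ref{lem:positive}.

(ii) The letters $z_1$ in a term of $u\ast v$ are the letters $z_1$ of $u$ and $v$ which were not merged. Choosing a term of $u\ast v$ and replacing some of its letters $z_1$ by $b$ is thus the same as choosing $S$, $T$ and a term $h$ of $u_S\ast v_T$. As $G^\shuffle(u\shuffle v)=G(\iota_\shuffle(u)\ast\iota_\shuffle(v))$, we obtain
\begin{equation}\label{eq:defect}
G^\shuffle(\ds(u,v))=\sum_{S,T}\sum_h\langle u_S\ast v_T,h\rangle\,\big(\mu(h)-\mu(u_S)\mu(v_T)\big)\,G(h).
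\end{equation}
Suppose $u\in\ha^{\ge2}$. Then the runs of $b$ in $h$ arise by cutting the runs in $v_T$, so all coefficients are nonnegative by \eqref{eq:factorials}. Some run can be cut if and only if $v$ is not separated.

Suppose next that $u$ and $v$ are separated. Then $\mu(u_S)\mu(v_T)=2^{-|S|-|T|}$, so all coefficients are nonpositive. One of them is negative if and only if some $h$ contains $bb$, which happens if and only if both $u$ and $v$ contain $z_1$. In both cases Lemma~\ref{lem:positive} gives the claim.

(iii) Let $\eta'$ be the homomorphism with $\eta'(z_k)=2^{1-k}y^k$ and $\eta'(b)=b$. Then $\sigma\eta'\sigma(h)=h|_{b=y/2}$, and swap invariance gives $G^\ast(w)=\langle\eta'(\GG),\sigma(w)\rangle$ for $w\in\ha^0$. Since $\GG$ is group-like, and since $\sigma(u)$ and $\sigma(v)$ begin with $y$,
\[
-G^\ast(\ds(u,v))=\sum_hG(h)\,\big\langle\Delta_\shuffle\eta'(h)-(\eta'\otimes\eta')\Delta_\ast(h),\ \sigma(u)\otimes\sigma(v)\big\rangle,
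\]
where $h$ runs over the bi-words. The two homomorphisms $\Delta_\shuffle\eta'$ and $(\eta'\otimes\eta')\Delta_\ast$ have nonnegative coefficients and agree on $b$. On $z_{i+j}$ their coefficients of $y^i\otimes y^j$ agree if $ij=0$, and otherwise they are $2^{1-i-j}\binom{i+j}i$ and $2^{1-i-j}\cdot2$. So the coefficient of each $G(h)$ is nonnegative, and it vanishes unless $u$ or $v$ contains $yy$. If, say, $\sigma(u)=p\,yy\,p'$ and $\sigma(v)=y\,p''$, then it is positive for $h=p\,z_3\,p'p''$. We conclude by Lemma~\ref{lem:positive}.\qed

\section{A difference equation on the lattice}\label{sec:lattice}

In this section, we define $\B$ and prove the second main theorem. Put
\[
W(\lambda)=(1+b/\lambda)^{-1},\qquad K_N(\lambda)=U(\lambda)W(\lambda-N),\qquad c=y-b .
\]

\subsection{The operator \texorpdfstring{$\B$}{B}}

We first exchange the two factors of $K_N$. This is the refactorization which underlies the difference Schlesinger equations of Borodin \cite{Bor}. For $N\in\CC^\times$ and $j\ge1$, put
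\[
u_j=\sum_{k\ge j}(N-b)^{j-k-1}z_k,\qquad b'=(1+u_1)^{-1}\,b\,(1+u_1).
\]
Let $\alpha_N$ be the continuous algebra endomorphism of $\A$ with $\alpha_N(b)=b'$ and $\alpha_N(z_j)=u_j(N-b')-u_{j+1}$. Define a linear operator on $\A$ by
\[
\R(N)F=U(N)\,\alpha_N(F)\,W(-N).
\]
Expanding in $1/N$ gives $\R(N)=1+\sum_{k\ge1}\R_kN^{-k}$, where $\R_k$ raises the weight by $k$ and has integer coefficients.

\begin{lem}\label{lem:alpha}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\alpha_N(K_N(\lambda))=W(\lambda-N)U(\lambda)$ and $\alpha_N(c)=c$.
\item The operators $\R_k$ preserve $b\A$.
\item Let $\beta_t$ be the automorphism with $\beta_t(z_k)=e^{ty}z_ke^{-ty}$ and $\beta_t(b)=b$. Then $e^{t\R_1}F=\beta_t(F)e^{ty}$ in $\A/b\A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $V(\lambda)=\sum_{j\ge1}u_j\lambda^{-j}$. Since $z_j=(N-b)u_j-u_{j+1}$, we have
\[
U(\lambda)=1+u_1-(\lambda-N+b)V(\lambda),\qquad\alpha_N(U(\lambda))=1+u_1-V(\lambda)(\lambda-N+b').
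\]
Together with $b(1+u_1)=(1+u_1)b'$, this gives $(\lambda-N+b)\,\alpha_N(U(\lambda))=U(\lambda)(\lambda-N+b')$, which is the first identity. The second follows by comparing the coefficients of $1/\lambda$ at $\lambda=\infty$.

(ii) From $U(N)=1+u_1-bV(N)$ we get $U(N)b'\in b\A$.

(iii) Write $\alpha_N=1+\partial/N+O(N^{-2})$. Then $\partial$ is the derivation with $\partial(b)=[b,y]$ and, by (i), $\partial(z_k)=[b,z_k]$. Thus $\partial=\partial'-\ad c$, where $\partial'(z_k)=[y,z_k]$ and $\partial'(b)=0$. It follows that
\[
\R_1F=yF+\partial(F)+Fb=bF+\partial'(F)+Fy.
\]
As $\partial'(y)=0$ and $e^{t\partial'}=\beta_t$, the claim follows.
\end{proof}

\begin{dfn}\label{def:B}
For $h\in\hha^1$ we put
\[
\B(h)=\sum_{r\ge0}\ \sum_{k_1,\dots,k_r\ge1}\langle\R_{k_1}\cdots\R_{k_r}1,\,h\rangle\ z_{k_1}\cdots z_{k_r}.
\]
\end{dfn}

Modulo the two-sided ideal generated by $b$, the operator $\R(N)$ is left multiplication by $U(N)$. Hence $\B$ is the identity on $\ha^1$. For a series $F$ in the letters $z_k$, let $F[\R]$ be the operator obtained by substituting $\R_k$ for $z_k$. Then $U(N)[\R]=\R(N)$ and
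\begin{equation}\label{eq:adjoint}
\langle F[\R]1,h\rangle=\langle F,\B(h)\rangle .
\end{equation}

\subsection{Products over lattice intervals}

Fix $\tau$ and a weight $k$, and discard all terms of weight greater than $k$. We then work in a finite-dimensional algebra with nilpotent augmentation ideal. So for elements $A_j,A_j'$ with constant term $1$ we have
\begin{equation}\label{eq:perturb}
\Big\|\prod_jA_j-\prod_jA_j'\Big\|\ll\Big(1+\sum_j\|A_j-1\|+\sum_j\|A'_j-1\|\Big)^{k}\sum_j\|A_j-A_j'\|,
\end{equation}
uniformly in the number of factors.

Let $N=m\tau+n\succ0$. For $0\le l\le m$, let $\Pi_l$ be the product of the $K_N(\lambda)$ over all $\lambda=l\tau+j$ with $|j|\le J$ and $N\succ\lambda\succ0$, where $j$ decreases from left to right. Define
\begin{equation}\label{eq:Z}
Z_N=\lim_{J\to\infty}\Pi_m\,e^{\pi ic}\,\Pi_{m-1}\,e^{\pi ic}\cdots e^{\pi ic}\,\Pi_0 .
\end{equation}
To see that the limit exists, fix $m$ and note that $K_N(l\tau+j)=1+c/j+O((1+|n|)/j^2)$ for $|j|>2|n|$. Increasing $J$ by one therefore replaces each $e^{\pi ic}$ by $e^{\pi ic}+O((1+|n|)/J^2)$. By \eqref{eq:perturb}, the limit exists, and for $J>2|n|+2$ the error in \eqref{eq:Z} is $O((1+|n|)J^{-1}\log^kJ)$.

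\begin{lem}\label{lem:step}
We have $Z_1=1$ and $Z_{N+1}=\R(N)Z_N$ for all $N\succ0$.
\end{lem}

\begin{proof}
We have $K_{N+1}(\lambda+1)=U(\lambda+1)W(\lambda-N)$. In the product defining $Z_{N+1}$, group each factor $W(\lambda-N)$ with the factor $U(\lambda)$ on its right. The first factor $U(N)$ and the last factor $W(-N)$ remain. At the truncated ends of the rows we make errors $O(1/J)$, which disappear in the limit by \eqref{eq:perturb}. Now apply Lemma~\ref{lem:alpha}~(i).
\end{proof}

\subsection{Passing from one row to the next}

Lemma~\ref{lem:step} only moves $N$ inside a row. We now match the right end of each row with the left end of the next one. For $l\ge1$, put
\[
\omega_l=\lim_{J\to\infty}\prod_{|j|\le J}W(j-l\tau)=\frac{\sin(\pi l\tau)}{\sin(\pi(l\tau-b))},\qquad C_l=\Phi_b^{-1}e^{-\pi ib}\omega_l\,\Phi_b,
\]
and for $m\ge0$ put
\[
F_m=\Phi_b\,P^+(m\tau)\,C_1\,P^+((m-1)\tau)\,C_2\cdots P^+(\tau)\,C_m\,\Phi_\ast .
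\]
We write $A\approx A'$ if $A-A'=O(n^{-\delta})$ as $n\to\infty$, for some $\delta>0$. This relation is preserved under multiplication by elements which are bounded by a power of $\log n$.

\begin{prop}\label{prop:rows}
Fix $m\ge0$ and put $\ell=\gamma+\log n$. In $\A/b\A$ we have
\[
Z_{m\tau+n}\approx e^{\ell\R_1}F_m,\qquad Z_{(m+1)\tau-n}\approx e^{(\ell+\pi i)\R_1}F_m .
\]
\end{prop}

\begin{proof}
Consider the equation $F'=(\frac yt+\frac b{1-t})F$. Its solutions behave like $|t|^y$, $|1-t|^{-b}$ and $|t|^c$ near $0$, $1$ and $\infty$. Put $L=\lfloor\sqrt n\rfloor$ and $\epsilon=L/n$. There are series $\Phi',\Phi''$ in $y$ and $b$, independent of $n$, such that the holonomies along $[-n,-\epsilon]$, $[\epsilon,1-\epsilon]$ and $[1+\epsilon,n]$ are, up to $\approx$,
\begin{equation}\label{eq:hol}
\epsilon^y\,\Phi''\,n^{-c},\qquad\epsilon^{-b}\,\Phi_b\,\epsilon^{-y},\qquad n^c\,\Phi'\,\epsilon^b .
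\end{equation}
The holonomy around the upper, respectively the lower, half-plane is trivial. This gives the hexagon relations $e^{\pm\pi ic}\,\Phi'e^{\pm\pi ib}\,\Phi_b\,e^{\mp\pi iy}\,\Phi''=1$ of \cite{Dr}, which we use in the form
\begin{equation}\label{eq:hex}
\Phi''e^{\pi ic}\Phi'=e^{\pi iy}\Phi_b^{-1}e^{-\pi ib},\qquad(\Phi')^{-1}e^{\pi ic}(\Phi'')^{-1}=e^{-\pi ib}\Phi_be^{\pi iy}.
\end{equation}

By the error bound for \eqref{eq:Z} we may take $J=n^2$. The first factor on the right of \eqref{eq:perturb} is then $O(\log^kn)$. Let $N=m\tau+n$, and divide the row $l$ into the following ranges.
\begin{itemize}
\item For $|j|\le L$ we have $K_N(l\tau+j)=U(l\tau+j)+O(1/n)$.
\item For $|j-n|\le L$ we have $K_N(l\tau+j)=W(j-n-(m-l)\tau)+O(1/n)$.
\item For all other $j$ we have $K_N(l\tau+j)=1+\frac yj+\frac b{n-j}+O(j^{-2}+(j-n)^{-2})$. Up to an error of the same size, this is the holonomy from $(j-1)/n$ to $j/n$.
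\end{itemize}
The errors add up to $O(n^{-1/2})$, as does the effect of moving the endpoints in \eqref{eq:hol} by $1/n$. We may therefore evaluate the ranges by \eqref{eq:Phistar}, \eqref{eq:P}, the definition of $\omega_l$ and \eqref{eq:hol}. With $\widetilde P_l=e^{\ell y}P(l\tau)e^{-\ell y}$, we obtain for $m\geq1$
\begin{align*}
\Pi_m&\approx f\,\Phi_b\widetilde P_m\Phi''n^{-c},\\
\Pi_l&\approx n^c\Phi'\,\omega_{m-l}\,\Phi_b\widetilde P_l\Phi''n^{-c}\qquad(0<l<m),\\
\Pi_0&\approx n^c\Phi'\,\omega_m\,\Phi_be^{\ell y}\Phi_\ast .
\end{align*}
Here and below $f$ denotes a power series in $b$ with constant term $1$, which can be omitted in $\A/b\A$. For $m=0$ we get $Z_n\approx f\,\Phi_be^{\ell y}\Phi_\ast$. By the first relation in \eqref{eq:hex},
\[
Z_{m\tau+n}\approx\Phi_b\,\widetilde P_me^{\pi iy}\,C_1\cdots\widetilde P_1e^{\pi iy}\,C_m\,e^{\ell y}\Phi_\ast=\beta_\ell(F_m)e^{\ell y}\qquad\text{in }\A/b\A .
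\]

Now let $N=(m+1)\tau-n$. The same argument applies with $t=-j/n$, so the three intervals are traversed backwards. It gives
\begin{align*}
\Pi_{m+1}&\approx f\,(\Phi')^{-1}n^{-c},\\
\Pi_l&\approx n^c(\Phi'')^{-1}\widetilde P_l\,\Phi_b^{-1}\omega_{m+1-l}(\Phi')^{-1}n^{-c}\qquad(0<l\le m),\\
\Pi_0&\approx n^c(\Phi'')^{-1}e^{\ell y}\Phi_\ast .
\end{align*}
By the second relation in \eqref{eq:hex},
\[
Z_{(m+1)\tau-n}\approx\Phi_b\,e^{\pi iy}\widetilde P_m\,C_1\cdots e^{\pi iy}\widetilde P_1\,C_m\,e^{(\ell+\pi i)y}\Phi_\ast=\beta_{\ell+\pi i}(F_m)e^{(\ell+\pi i)y}\qquad\text{in }\A/b\A .
\]
Both claims now follow from Lemma~\ref{lem:alpha}~(iii).
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:B}}

(i) We compute in $\A/b\A$. By Lemma~\ref{lem:step}, \eqref{eq:Phistar} and \eqref{eq:P},
\[
Z_n\approx e^{\ell\R_1}\Phi_\ast[\R]1,\qquad Z_{m\tau+n}\approx e^{\ell\R_1}\,P(m\tau)[\R]\,e^{-\ell\R_1}Z_{m\tau-n}\quad(m\ge1).
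\]
Insert Proposition~\ref{prop:rows}, multiply by $e^{-\ell\R_1}$, and let $n\to\infty$. This gives $F_0=\Phi_\ast[\R]1$ and $F_m=P^+(m\tau)[\R]\,F_{m-1}$. Since $\GG|_{b=0}=\lim_mP^+(m\tau)\cdots P^+(\tau)\Phi_\ast$, equation \eqref{eq:adjoint} shows that
\[
\lim_{m\to\infty}\langle F_m,h\rangle=G(\B(h))\qquad(h\in\hha^1).
\]

On the other hand, put $\Omega_l=\prod_{j=m-l+1}^{m}e^{-\pi ib}\omega_j$. In $\A/b\A$ we may multiply $F_m$ on the left by $\Omega_m^{-1}$, so that
\[
F_m=\big(\Omega_m^{-1}\Phi_bP^+(m\tau)\Phi_b^{-1}\Omega_m\big)\cdots\big(\Omega_1^{-1}\Phi_bP^+(\tau)\Phi_b^{-1}\Omega_1\big)\,\Phi_b\Phi_\ast .
\]
We have $e^{-\pi ib}\omega_j=e^{\kappa b}+O(|q|^j)$. Thus $\Omega_l=O(l^k)$ uniformly in $m$, and $\Omega_l\to e^{\kappa lb}$ for fixed $l$ as $m\to\infty$. As $P^+(l\tau)=1+O(|q|^l)$, dominated convergence gives
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\langle F_m,h\rangle=\langle\GG,h\rangle=G(h).
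\end{equation}

(ii) This follows from (i) and Proposition~\ref{prop:iota}.

(iii) The claim on $\varrho_0$ is clear. For $b=y$ we have $c=0$ and $K_N(\lambda)=U(\lambda)\sum_{j\ge0}y^j(N-\lambda)^{-j}$. Expanding \eqref{eq:Z} and comparing with \eqref{eq:diamond}, we find
\begin{equation}\label{eq:Zdiamond}
\zeta^\dia_N(w)=\langle Z_N|_{b=y},w\rangle=\langle Z_N,\iota_1(w)\rangle\qquad(w\in\ha^0,\ N\succ0).
\end{equation}
For a positive integer $N$, Lemma~\ref{lem:step} gives $Z_N=(U(N-1)\cdots U(1))[\R]1$. Hence $\zeta_N^\dia(w)=\zeta_N(\varrho_1(w))$ by \eqref{eq:adjoint}. By \eqref{eq:drop}, $\varrho_1(w)$ and $\DD(w)$ have the same multiple harmonic sums, so they are equal.\qed

\section{Multiple Eisenstein-diamond series}\label{sec:diamond}

\subsection{Proof of Main Theorem \ref{thm:C}}

By Main Theorem~\ref{thm:B} we have $G^\dia=G\circ\B\circ\iota_1=G\circ\iota_1$.

(i) This now follows from Proposition~\ref{prop:iota}.

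(ii) Put $b=y$ in \eqref{eq:expansion}. Then $\Phi_b=1$ and $\Theta B^l\Gamma=(1-e^{-\kappa y})e^{\kappa ly}$, and the initial factor $\Gamma$ does not affect admissible words. With $d_j=n_1+\dots+n_j$, the exponent of $q$ is $\sum_jd_jl_j$. We sum over the $l_j$, using
\[
\sum_{l>0}q^{dl}(1-e^{-\kappa y})e^{\kappa ly}=f_d-1,\qquad f_d(y)=\frac{1-q^d}{1-q^de^{\kappa y}} .
\]
By \eqref{eq:E} it follows that $G^\dia(w)=\langle E,w\rangle$ for $w\in\ha^0$, where $E=E[f_d]$. Put
\[
E_d=X^df_dX^{-d},\qquad E_d'=X^d\,\frac{df_d}{dy}\,X^{-d},\qquad E'=\sum_{d\ge1}\kappa d\,(E_1\cdots E_{d-1}E_d'E_{d+1}\cdots)\,\Phi .
\]
We compute $E'$ in two ways. First, $D=\kappa^2q\frac d{dq}$ gives $Df_d=\kappa d\,\frac{df_d}{dy}-\kappa^2d\,t_df_d$. Since $G_2=\zeta(2)+\kappa^2\sum_dd\,t_d$, we get
\begin{equation}\label{eq:DE}
DE=E'+(\zeta(2)-G_2)E .
\end{equation}

Second, $\langle E,w\shuffle z_2\rangle=\langle\Delta_\shuffle E,w\otimes xy\rangle$. To compute the right-hand side we may impose the relations $x^2=y^2=yx=0$ in the second tensor factor. The series $X$ and $\Phi$ are group-like for $\Delta_\shuffle$, and in this quotient they become $1+\kappa x$ and $1+\zeta(2)xy$. Therefore
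\[
\Delta_\shuffle E_d=E_d\otimes1+E_d'\otimes(y+\kappa d\,xy),\qquad\Delta_\shuffle\Phi=\Phi\otimes(1+\zeta(2)xy).
\]
Any product of two elements of the span of $y$ and $xy$ vanishes in the quotient. Hence $\langle E,w\shuffle z_2\rangle=\langle E'+\zeta(2)E,w\rangle$. As $w\shuffle z_2\in\ha^0$, comparison with \eqref{eq:DE} gives
\[
DG^\dia(w)=G^\dia(w\shuffle z_2)-G_2\,G^\dia(w).
\]
By (i), the last product equals $G^\dia(w\ast z_2)$.

(iii) For $F\in\A$, the series $\beta_\ell(F)e^{\ell y}$ becomes $e^{\ell y}F|_{b=y}$ at $b=y$, and the factor $e^{\ell y}$ does not affect admissible words. By \eqref{eq:Zdiamond} and Proposition~\ref{prop:rows}, we get $\lim_n\zeta^\dia_{m\tau+n}(w)=\langle F_m,\iota_1(w)\rangle$. By \eqref{eq:limit}, this tends to $G(\iota_1(w))=G^\dia(w)$.\qed

\subsection{Relations among multiple Eisenstein series}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
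The first family is Main Theorem~\ref{thm:C}~(i). The element $w=u-\DD(u)$ satisfies $G^\dia(w)=0$, so $G^\dia(w\shuffle z_2)=DG^\dia(w)+G_2G^\dia(w)=0$. Finally, $G^\dia\circ\varphi=-D\circ G^\dia$, and so $G^\dia(R(u,v))=0$ by the Leibniz rule.
\end{proof}

For a word $u=z_{k_1}\cdots z_{k_r}\in\ha^{\ge2}$, put $\hat u=\sum_{i=1}^rz_{k_1}\cdots z_{k_i}\,z_1\,z_{k_{i+1}}\cdots z_{k_r}$.

\begin{prop}\label{prop:R}
For words $u,v\in\ha^{\ge2}$ we have $R(u,v)=\DD(\hat u)\ast\DD(\hat v)-\DD(\hat u\ast\hat v)$.
\end{prop}

\begin{proof}
Let $N$ be a positive integer and put
\[
\Sigma=\sum_{0<n<N}\frac{(\zeta_N(u)-\zeta_n(u))(\zeta_N(v)-\zeta_n(v))}{(N-n)^2}.
\]
The shuffle product of multiple polylogarithms gives $\zeta_N(w\shuffle z_2)=\sum_{0<n<N}\zeta_n(w)(N-n)^{-2}$, and hence $\zeta_N(R(u,v))=-\Sigma$.

Now put $b=y$ and consider only terms with at most one letter $z_1$ in each tensor factor. Then $\Delta_\ast W(n-N)$ and $W(n-N)\otimes W(n-N)$ differ by $(z_1\otimes z_1)/(N-n)^2$. Moreover, the coefficient of $\hat u$ in $U(N-1)\cdots U(n)\,z_1\,U(n-1)\cdots U(1)$ is $\zeta_N(u)-\zeta_n(u)$. Hence $\langle\Delta_\ast Z_N-Z_N\otimes Z_N,\hat u\otimes\hat v\rangle=\Sigma$. By \eqref{eq:drop} and \eqref{eq:Zdiamond}, both sides of the claim have the same multiple harmonic sums.
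\end{proof}

\appendix
\section{Complements}

\subsection{Moulds and non-commutative series}\label{app:dict}

In \cite{BKM}, a series in the letters $z_k$ is recorded as a mould by $z_{k_1}\cdots z_{k_r}\mapsto v_1^{k_1-1}\cdots v_r^{k_r-1}$, and the product of moulds is the product of series. The series $\Phi$ is invariant under $x\mapsto x+t$, and $\Phi^{-1}$ is obtained from $\Phi(-x,-y)$ by reversing all words. So for a power series $f$, the depth $r$ part of $\Phi f(x)\Phi^{-1}y$ is
\begin{equation}\label{eq:flexion}
\sum_{i=1}^r\zeta^\shuffle(v_1-v_i,\dots,v_{i-1}-v_i)\,f(v_i)\,(-1)^{r-i}\,\zeta^\shuffle(v_i-v_r,\dots,v_i-v_{i+1}).
\end{equation}

\emph{Multitangent functions.} Bouillot's theorem (\cite{Bo}, see \cite[\S2.4]{BKM}) states that $P(\lambda)-\cos(\pi y)$ is given by \eqref{eq:flexion} with $\zeta^\ast$ in place of $\zeta^\shuffle$ and with
\[
f(v)=\pi\cot(\pi(\lambda-v))=-\pi i+\kappa\sum_{n\ge1}e^{2\pi in\lambda}e^{\kappa nv}.
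\]
By \eqref{eq:Phistar}, this means $P(\lambda)=\cos(\pi y)+\Gamma(y)\,\Phi f(x)\Phi^{-1}\,y\,\Gamma(-y)$. Since $\pi y\,\Gamma(y)\Gamma(-y)=\sin(\pi y)$, we obtain \eqref{eq:reduction}.

\emph{Harmonic regularization.} The series in \cite[\S2.4]{BKM} is \eqref{eq:Gast} with $e^{\pi iMy}$ replaced by $\exp(-y\sum_{m\le M}\pi\cot(\pi m\tau))$. This does not change the coefficients of admissible words.

\emph{Shuffle regularization.} In \cite[\S2.3]{BKM} one has $G^\shuffle=\mathsf{gilat}_{\zeta^\shuffle}(g^\shuffle)\times\zeta^\shuffle$, where the mould $g^\shuffle$ corresponds to
\[
\sum_{r\ge0}\ \sum_{0<d_1<\dots<d_r}e^{\kappa d_1x}(e^{\kappa t_{d_1}y}-1)\cdots e^{\kappa(d_r-d_{r-1})x}(e^{\kappa t_{d_r}y}-1).
\]
By \eqref{eq:flexion}, $\mathsf{gilat}_{\zeta^\shuffle}$ is the substitution $x\mapsto\Phi x\Phi^{-1}$. Together with \eqref{eq:E}, this gives \eqref{eq:Gsha}.

\emph{Bi-multiple Eisenstein series.} Send the monomial $\prod_iu_i^{d_i}v_i^{k_i-1}$ of a bimould to $\prod_i(-\ad b)^{d_i}(z_{k_i})$. This identifies the algebra of bimoulds with the subalgebra of $\A$ fixed by $b\mapsto b+t$, which maps isomorphically onto $\A/b\A$. In this quotient, a letter $b$ between the $i$-th and the $(i+1)$-st letter $z_k$ stands for $u_1+\dots+u_i$. The bi-words thereby become a basis of the space $\hha^1$ of \cite{BKM}, and the swap becomes $\sigma$. The mould $\zeta^\natural=\mathsf{swap}(\zeta^\shuffle)$ becomes $\Phi_b$, and multiplication by $e^{\kappa m(u_1+\dots+u_r)}$ becomes $F\mapsto e^{-\kappa mb}Fe^{\kappa mb}$. In \cite[\S3.2]{BKM}, the bimould $G$ is the ordered product of the bimoulds $e^{\kappa m(u_1+\dots+u_r)}\big(\zeta^\natural\times\Psi^+(m\tau)\times(\zeta^\natural)^{-1}\big)$, followed by $\zeta^\natural\times\zeta^\ast$, where $\Psi^+$ is the mould of $P^+$. This is \eqref{eq:G}.

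\subsection{Proof of \texorpdfstring{\eqref{eq:growth}}{the growth estimate}}\label{app:growth}

Put $m_i=l_i+\dots+l_r$, so that the exponent of $q$ is $\sum_im_in_i$. For the lower bound, fix $p$. Keep only the terms with $n_i=1$ and $1/\varepsilon\le l_i\le2/\varepsilon$ for $i\le p$, and with $l_i=1$ and $1/\varepsilon\le n_i\le2/\varepsilon$ for $i>p$. For these terms the exponent of $q$ is $O(1/\varepsilon)$, so their sum is $\gg\varepsilon^{-r-\sum_{i\le p}j_i-\sum_{i>p}e_i}$.

For the upper bound, use $l_i\le m_i$ and $\sum_{n>0}n^eq^{mn}\ll(m\varepsilon)^{-e-1}\exp(-m\varepsilon/2)$. Put $s_p=\sum_{i\le p}(j_i-e_i)$ and $s=\max_{0\le p\le r}s_p\ge0$. With $m_{r+1}=1$ we have
\[
\prod_{i=1}^rm_i^{j_i-e_i}=\prod_{p=1}^r(m_p/m_{p+1})^{s_p}\le m_1^s .
\]
Therefore
\[
g(h)\ll\varepsilon^{-r-\sum_ie_i}\sum_{m_1>\dots>m_r>0}\frac{m_1^s\exp(-m_1\varepsilon/2)}{m_1\cdots m_r}\ll\varepsilon^{-r-\sum_ie_i-s}\log^r(1/\varepsilon),
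\]
and $r+\sum_ie_i+s=\nu(h)$.\qed

\end{document}
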